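\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vpi}{\varpi}
\newcommand{\ph}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

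\title[Linear bounded reduction]{Linear bounded reduction for Chevalley groups\\ of types $E_6$, $E_7$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley groups, surjective stability of $K_1$, bounded reduction, polynomial rings}
\subjclass[2020]{19B14 (primary), 19B10, 20G35, 20G41 (secondary)}

\begin{document}

\begin{abstract}
Let $C$ be a Noetherian ring of dimension at most $l-3$, where $l=6,7,8$. We show that every element of the Chevalley group of type $E_l$ over $C[x_1,\ldots,x_n]$ is reduced to the subgroup of type $D_5$, $E_6$ or $E_7$, respectively, by an explicit number of elementary root elements that is linear in $n$. The known bounds were quadratic, needed an extra hypothesis for $E_7$, and did not cover $E_8$. We prove that the linear growth is optimal for every nonzero $C$, and that the restriction on the dimension is optimal as well. Moreover, over any Noetherian ring of finite dimension $d$, an element that can be reduced at all can be reduced in $O(d+1)$ steps.
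\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of elementary transformations needed to move an element of an exceptional Chevalley group into a subsystem subgroup.

Let $\Delta\le\Phi$ be root systems and let $R$ be a commutative ring. Surjective stability of the $K_1$-functor is the equality $G(\Phi,R)=E(\Phi,R)G(\Delta,R)$. One speaks of {\it bounded reduction} when $E(\Phi,R)$ can be replaced here by the set $E(\Phi,R)^{\le N}$ of products of at most $N$ elementary root elements. This property is a substitute for bounded generation, which fails already for $\SL_3(\mathbb{C}[x])$, see \cite{vdK}.

For rings of small dimension, stability for Chevalley groups was studied by Stein \cite{Stein} and Plotkin \cite{Plotkin93}, \cite{PlotkinE7}. It holds for $D_5\le E_6$ if the maximal spectrum is Noetherian of dimension at most $3$, see \cite{GvozK1}, and for $E_6\le E_7$ if this dimension is at most $4$, see \cite{PlotkinE7}.

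For polynomial rings, Suslin \cite{Suslin} discovered that stability for the special linear group is governed by the dimension of the ring of coefficients, whatever the number $n$ of variables. Vaserstein \cite{VasBounded} turned this into a bounded reduction theorem, and Gvozdevsky carried his method over to orthogonal groups \cite{GvozOrt} and to two exceptional groups \cite{GvozE}. The last paper is the closest to ours. For $A=C[x_1,\ldots,x_n]$, with $C$ Noetherian of dimension $D$, it gives bounded reduction with
$$
N=\begin{cases}
36n^2+(72D+80)n+92 &\text{for } D_5\le E_6,\text{ if } D\le 3,\\
52n^2+(104D+249)n+244 &\text{for } E_6\le E_7,\text{ if } D\le 4\text{ and $C$ is Jacobson}.
\end{cases}
$$
For $E_7\le E_8$ one of the three steps of the proof is carried out there, and the statement itself is left open.

We settle the case of $E_8$, remove the Jacobson hypothesis, and make the bound linear.

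\begin{thm}\label{main}
Let $\Delta\le\Phi=E_l$ be one of the embeddings $D_5\le E_6$, $E_6\le E_7$, $E_7\le E_8$, and put
$$
N(d)=\begin{cases}
88\,\lceil (d+1)/3\rceil+16 &\text{for } D_5\le E_6,\\
140\,\lceil (d+1)/4\rceil+27 &\text{for } E_6\le E_7,\\
250\,\lceil (d+1)/5\rceil+57 &\text{for } E_7\le E_8.
\end{cases}
$$
\begin{enumerate}
\item[(a)] If $C$ is a Noetherian ring of dimension $D\le l-3$ and $A=C[x_1,\ldots,x_n]$, then
$$
G(\Phi,A)=E(\Phi,A)^{\le N(n+D)}\,G(\Delta,A).
$$
\item[(b)] If $R$ is any Noetherian ring of finite dimension $d$, then
$$
E(\Phi,R)\,G(\Delta,R)=E(\Phi,R)^{\le N(d)}\,G(\Delta,R).
$$
\end{enumerate}
\end{thm}

For every $n\ge1$ these numbers are smaller than those of \cite{GvozE}; for $n=0$ Proposition~\ref{LowDim} gives $67$, $113$ and $226$. By part (b), bounded reduction and surjective stability are equivalent for Noetherian rings of finite dimension.

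The next two theorems, stated for the same embeddings, say that neither the order of growth in $n$ nor the range of $D$ can be improved.

\begin{thm}\label{lower}
Let $C$ be any nonzero commutative ring, and let $A=C[x_1,\ldots,x_n]$. If $E(\Phi,A)\sub E(\Phi,A)^{\le N}G(\Delta,A)$, then
$$
N\ge\begin{cases}
n-49 &\text{for } D_5\le E_6,\\
n-82 &\text{for } E_6\le E_7,\\
n-172 &\text{for } E_7\le E_8.
\end{cases}
$$
\end{thm}

\begin{thm}\label{sharp}
For every field $K$ there is a regular Noetherian domain $C\supseteq K$ of dimension $l-2$ such that $G(\Phi,A)\ne E(\Phi,A)G(\Delta,A)$ for $A=C[x_1,\ldots,x_n]$ and all $n\ge0$.
\end{thm}

We do not determine the best coefficient of $n$. The proofs of Theorems~\ref{main} and~\ref{lower} involve no case analysis, and they apply to classical groups too, see Remark~\ref{classical}.

Our proof of the upper bound keeps the plan of \cite{VasBounded}, \cite{GvozOrt} and \cite{GvozE}: one produces a monic polynomial, and then gets rid of the variable by a chain of small shifts, as in the work of Quillen and Suslin. Lemmas~\ref{mu}--\ref{shift} are variants of lemmas from those papers. Three things are done differently. First, the calculations with weight diagrams are replaced by a general position lemma, a ring-theoretic relative of Kleiman's theorem \cite{Kleiman}. Second, all the variables are contracted to zero along a single path, so that only one variable has to be eliminated. Third, we apply this to a word with indeterminate parameters over $\Z$, which yields part (b); compare the use of generic elements in \cite{Stepanov}.

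Theorems~\ref{main}(b) and~\ref{lower} have counterparts for matrices of continuous functions. There, a bound in terms of the dimension is due to Vaserstein \cite{VasCont}, and a linear lower bound for products of exponentials is due to Phillips \cite{Phillips}; see also \cite{HKSD}, where linear upper bounds are announced. Our lower bound adapts to \'etale homology Serre's argument \cite{Serre} on the homology of loop spaces. Theorem~\ref{sharp} combines the known Chow rings of exceptional groups \cite{Kac} with a construction modelled on that of Claborn \cite{Claborn}, see also \cite{CF}.

Section~\ref{Prelim} fixes the notation, and Section~\ref{General} is devoted to general position. In Section~\ref{Reduction} we derive Theorem~\ref{main} from three propositions, which are proved in Sections~\ref{LowSection}, \ref{MonicSection} and~\ref{ElimSection}. Sections~\ref{LowerSection} and~\ref{SharpSection} contain the proofs of Theorems~\ref{lower} and~\ref{sharp}.

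\section{Preliminaries and notation}\label{Prelim}

\subsection*{Rings and ideals}
All rings are commutative and unital, and $\dim$ is the Krull dimension. The residue field at a prime $\p$ is $\kappa(\p)$. The height $\hgt I$ of an ideal is the least height of a prime containing it, so the unit ideal has infinite height. A polynomial in $x_1,\ldots,x_n$ is {\it lexicographically monic} if its largest monomial in the lexicographic order with $x_1>\ldots>x_n$ has coefficient $1$. The following consequence of \cite[Lemma~10.4]{VS} is \cite[Lemma~5.1]{GvozOrt}.

\begin{lem}\label{height}
If $C$ is Noetherian, then every ideal of $C[x_1,\ldots,x_n]$ of height greater than $\dim C$ contains a lexicographically monic polynomial.
\end{lem}

\subsection*{Chevalley groups}
Let $\Phi$ be a reduced irreducible root system with simple roots $\Pi$, numbered as in Bourbaki, and positive roots $\Phi^+$. We write $W$ for the Weyl group, $s_\alpha$ for the reflections and $\ell$ for the length function. Let $G=G(\Phi,-)$ be the simply connected Chevalley--Demazure group scheme, with root elements $x_\alpha(\xi)$, opposite Borel subgroups $B$, $B^-$, and their unipotent radicals $U$, $U^-$. The root elements generate the subgroup $E(\Phi,R)$ of $G(R)$.

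\begin{defn}
A {\it tail} of length $c\ge2$ is a sequence of simple roots $\beta_1,\ldots,\beta_c$ which, in this order, form a subdiagram of type $A_c$, and such that no $\beta_i$ with $i\le c-2$ is adjacent to a simple root outside the sequence.
\end{defn}

From now on a tail is fixed, and $\Delta$ is the subsystem generated by $\Pi\sm\{\beta_1\}$. We denote by $\SL_c\le\SL_{c+1}$ the subsystem subgroups that correspond to $\beta_1,\ldots,\beta_{c-1}$ and to $\beta_1,\ldots,\beta_c$. Let $\Sigma_1$, $\Sigma_2$, $\Sigma_3$ consist of the positive roots that are not roots of $G(\Delta,-)$, $\SL_c$, $\SL_{c+1}$, respectively. The sets $\Sigma_i$ and $-\Sigma_i$ define unipotent radicals $U_i$ and $U_i^-$ of opposite parabolic subgroups. Every element of $U_i(R)$ or $U_i^-(R)$ is a product of $|\Sigma_i|$ root elements. Put
$$
M=2|\Sigma_2|+6c+4.
$$
For the embeddings of the Introduction we use the following tails, with $c=l-2$.

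\begin{center}
\begin{tabular}{c|l|c|c|c|c}
$\Delta\le\Phi$ & $\beta_1,\ldots,\beta_c$ & $c$ & $|\Sigma_1|$ & $|\Sigma_2|$ & $M$\\
\hline
$D_5\le E_6$ & $\alpha_1,\alpha_3,\alpha_4,\alpha_2$ & 4 & 16 & 30 & 88\\
$E_6\le E_7$ & $\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_2$ & 5 & 27 & 53 & 140\\
$E_7\le E_8$ & $\alpha_8,\alpha_7,\alpha_6,\alpha_5,\alpha_4,\alpha_2$ & 6 & 57 & 105 & 250
\end{tabular}
\end{center}

\subsection*{The representation}
Let $\vpi$ be the fundamental weight that corresponds to $\beta_1$, and let $V(R)=V(\Z)\otimes R$ be the Weyl module with highest weight $\vpi$. In the three cases above it has rank $27$, $56$ and $248$. The weights in $W\vpi$ are called {\it extremal}. They have multiplicity one, and $b_\lambda$ denotes the coordinate of $b\in V(R)$ at an extremal weight $\lambda$ in a fixed weight basis of $V(\Z)$.

The weights $\lambda_1=\vpi$ and $\lambda_{i+1}=\lambda_i-\beta_i=s_{\beta_i}\lambda_i$, $1\le i\le c$, are extremal. We write $e_i$ and $b_i$ for the corresponding basis vectors and coordinates, and we put
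$$
I(b)=\langle b_1,\ldots,b_c\rangle\unlhd R.
$$
For $j\le c+1$, the only weights that differ from $\vpi$ by a combination of $\beta_1,\ldots,\beta_{j-1}$ are $\lambda_1,\ldots,\lambda_j$. This has the following consequences.

\begin{itemize}
\item The group $\SL_{c+1}$ preserves the span of $e_1,\ldots,e_{c+1}$ and the sum of the other weight spaces. With a suitable choice of signs it acts on the column $(b_1,\ldots,b_{c+1})$ in the natural way. Its elementary transvections are root elements of $G$.
\item The group $U_3^-$ does not change $b_1,\ldots,b_{c+1}$.
\item The groups $B^-$ and $\SL_c$ do not change the ideal $I(b)$.
\end{itemize}
Since $U=(U\cap\SL_c)U_2$, the last item shows that
\begin{equation}\label{UtoU2}
\text{for every $u\in U(R)$ there is $u'\in U_2(R)$ with $I(u'b)=I(ub)$.}
\end{equation}

We use the Chevalley--Matsumoto decomposition in the following form, see \cite{Matsumoto}, \cite{Stein}.

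\begin{lem}\label{CM}
The stabiliser of $e_1$ in $G(R)$ is $U_1(R)G(\Delta,R)$. If $b\in G(R)e_1$ and $b_1$ is invertible, then $b=b_1ue_1$ for a unique $u\in U_1^-(R)$, and $u$ depends polynomially on $b_1^{-1}b$.
\end{lem}

The adjacency condition in the definition of a tail is needed only in the next lemma.

\begin{lem}\label{short}
If $w\in W$ and $\ell(w)<c$, then $w\vpi\in\{\lambda_1,\ldots,\lambda_c\}$.
\end{lem}

\begin{proof}
Let $i\le c-1$. The weight $\lambda_i=\vpi-\beta_1-\ldots-\beta_{i-1}$ is orthogonal to all simple roots other than $\beta_{i-1}$ and $\beta_i$. So a simple reflection takes it to some $\lambda_j$ with $j\le i+1$. Now use induction on $\ell(w)$.
\end{proof}

\section{General position}\label{General}

In this section $R$ is Noetherian. For $g\in G(R)$ and a prime $\p$, let $w_g(\p)$ be the element $w\in W$ such that the image of $g$ in $G(\kappa(\p))$ lies in the cell $B^-wB$. The cells are locally closed subschemes of $G$, so the fibres of $w_g$ are constructible subsets of $\Spec R$. The cell $B^-wB$ has codimension $\ell(w)$, and we want to move $g$ so that its preimage has at least this codimension.

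Let $\alpha\in\Pi$ and $s=s_\alpha$, and let $w\in W$ satisfy $\ell(sw)>\ell(w)$. Over a field, the set $B^-wB\cup B^-swB$ is stable under left multiplication by the parabolic subgroup $B^-\cup B^-sB^-$, which contains all $x_\alpha(\xi)$. Hence the set
$$
Y_w=\{\p\colon w_g(\p)\in\{w,sw\}\}
$$
is the same for $g$ and for $x_\alpha(\xi)g$. For fixed $\alpha$ the sets $Y_w$ form a partition of $\Spec R$. Being constructible, each of them has finitely many minimal elements.

\begin{defn}
An element $\xi\in R$ is {\it generic} for $(g,\alpha)$ if $w_{x_\alpha(\xi)g}(\p)=w$ for every $w$ with $\ell(s_\alpha w)>\ell(w)$ and every minimal element $\p$ of $Y_w$.
\end{defn}

\begin{lem}\label{generic}
Generic elements exist. If $R=R_0[t]$, then in every sufficiently large degree there is a generic monic polynomial.
\end{lem}

\begin{proof}
Over a field we have $x_\alpha(\xi)\in B^-sB^-$ for $\xi\ne0$, and $B^-sB^-\cdot B^-swB=B^-wB$. So for a given element $y$ at most one value of $\xi$ gives $x_\alpha(\xi)y\in B^-swB$. Thus $\xi$ is generic if it avoids at most one forbidden value in each of the fields $\kappa(\p_1),\ldots,\kappa(\p_m)$, for certain distinct primes $\p_i$.

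Number the primes so that $\p_i\not\sub\p_j$ for $i<j$. Suppose that $\xi$ is allowed at $\p_1,\ldots,\p_{j-1}$ and forbidden at $\p_j$. Adding to it an element of $\p_1\cdots\p_{j-1}\sm\p_j$ makes it allowed at $\p_1,\ldots,\p_j$. By induction we obtain a generic $\xi$.

If $R=R_0[t]$, choose a monic $f$ that lies in all those $\p_i$ which contain a monic polynomial. At these primes $\xi+t^jf$ is allowed for all $j$. At any other $\p_i$ the elements $\xi+t^jf$ have pairwise distinct values. So $\xi+t^jf$ is generic and monic for all large $j$.
\end{proof}

Fix a sequence $\gamma_1,\ldots,\gamma_r$ of simple roots made of $|\Phi^+|$ blocks, each of which lists all of $\Pi$, and put $s_j=s_{\gamma_j}$.

\begin{lem}\label{sweep}
Let $W_0,\ldots,W_r$ be subsets of $W$ with $1\in W_0$. Suppose that $w\in W_{j-1}$ and $\ell(s_jw)>\ell(w)$ always imply $w,s_jw\in W_j$. Then $W_r=W$.
\end{lem}

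\begin{proof}
Take any $w^{(r)}\in W$, and let $w^{(j-1)}$ be the shorter of $w^{(j)}$ and $s_jw^{(j)}$. The length drops in every block until it reaches zero. Hence $w^{(0)}=1$, and $w^{(j)}\in W_j$ by induction on $j$.
\end{proof}

A {\it generic pass} takes $g=g_0$ to $g_r$, where $g_j=x_{\gamma_j}(\xi_j)g_{j-1}$ and each $\xi_j$ is generic for $(g_{j-1},\gamma_j)$.

\begin{lem}\label{position}
Let $g'$ be obtained from $g\in G(R)$ by $|\Phi^+|$ successive generic passes. Then $\hgt\p\ge\ell(w_{g'}(\p))$ for all primes $\p$, and $\hgt I(g'e_1)\ge c$. In particular, there is $u\in U_2(R)$ with $\hgt I(uge_1)\ge c$.
\end{lem}

\begin{proof}
Say that $g$ has defect at most $a$ if $\hgt\p\ge\ell(w_g(\p))-a$ for all $\p$. This always holds for $a=|\Phi^+|$. We show that if it holds for some $a\ge1$, then after a generic pass the defect is at most $a-1$.

Consider the $j$-th step of the pass and one of the sets $Y_w$ for this step. Suppose that all primes in $Y_w$ have height at least $h$. A prime with $w_{g_j}(\p)=s_jw$ is not minimal in $Y_w$, so its height is at least $h+1$. Therefore
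\begin{equation}\label{gain}
\hgt\p\ge h+\ell(w_{g_j}(\p))-\ell(w)\qquad\text{for all }\p\in Y_w.
\end{equation}
Taking $h=\ell(w)-a$, we see by induction that all the $g_j$ have defect at most $a$.

Let $W_j$ be the set of $w$ such that $w_{g_j}(\p)=w$ implies $\hgt\p\ge\ell(w)-a+1$. Since $a\ge1$, we have $1\in W_0$. Let $w\in W_{j-1}$ and $\ell(s_jw)>\ell(w)$. Then all primes in $Y_w$ have height at least $h=\ell(w)-a+1=\ell(s_jw)-a$, and \eqref{gain} gives $w,s_jw\in W_j$. By Lemma~\ref{sweep} we have $W_r=W$, which proves the first claim.

Let $\p\supseteq I(g'e_1)$ and $w=w_{g'}(\p)$. As $B^-$ does not change the ideal $I$, we have $w\vpi\notin\{\lambda_1,\ldots,\lambda_c\}$. So $\hgt\p\ge\ell(w)\ge c$ by Lemma~\ref{short}. Finally, $g'\in U(R)g$, and the last claim follows from Lemma~\ref{generic} and~\eqref{UtoU2}.
\end{proof}

\section{Reduction of Theorem \ref{main} to three propositions}\label{Reduction}

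By the table in Section~\ref{Prelim}, Theorem~\ref{main} is a special case of the following result.

\begin{thm}\label{uniform}
For an arbitrary tail put
$$
N(d)=M\Bigl\lceil\frac{d+1}{c-1}\Bigr\rceil+|\Sigma_1|.
$$
\begin{enumerate}
\item[(a)] If $C$ is Noetherian of dimension $D<c$ and $A=C[x_1,\ldots,x_n]$, then $G(A)=E(\Phi,A)^{\le N(n+D)}G(\Delta,A)$.
\item[(b)] If $R$ is Noetherian of dimension $d<\infty$, then $E(\Phi,R)\sub E(\Phi,R)^{\le N(d)}G(\Delta,R)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{classical}
For $A_{l-1}\le A_l$, $l\ge2$, one can take $c=l$, which gives
$$
N(d)=(8l+4)\lceil(d+1)/(l-1)\rceil+l.
$$
For $B_{l-1}\le B_l$, $l\ge3$, and $D_{l-1}\le D_l$, $l\ge4$, one can take $c=l-1$.
\end{rem}

The three propositions are as follows.

\begin{prop}\label{LowDim}
If $C$ is Noetherian and $\dim C<c$, then $G(C)=E(\Phi,C)^{\le N}G(\Delta,C)$ for $N=|\Sigma_2|+c+1+2|\Sigma_1|$.
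\end{prop}

\begin{prop}\label{MakeMonic}
Let $C$ be Noetherian with $\dim C<c$, let $A=C[x_1,\ldots,x_n]$, and let $g\in G(A)$. Then there are $u\in U_2(A)$ and $b(t)\in G(A[t])e_1$ such that $I(b)$ contains a polynomial monic in $t$, and
$$
b(1)=uge_1,\qquad b(0)=(uge_1)|_{x_1=\ldots=x_n=0}.
$$
\end{prop}

For a ring $R$ put
$$
\cM(R)=U_2(R)\,U_2^-(R)\,E(\Phi,R)^{\le 6c+4}.
$$
Then $\cM(R)\sub E(\Phi,R)^{\le M}$ and $U_2(R)\cM(R)=\cM(R)$.

\begin{prop}\label{Eliminate}
Let $R$ be Noetherian of dimension $d<\infty$, and let $k=\lceil(d+1)/(c-1)\rceil$. If $b(t)\in G(R[t])e_1$ and $I(b)$ contains a monic polynomial, then
$$
b(1)\in\cM(R)^k\,U_2(R)\,b(0).
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{uniform}]
We start with (b). Let $g=x_{\delta_1}(\xi_1)\cdots x_{\delta_m}(\xi_m)$, where $\delta_i\in\Phi$ and $\xi_i\in R$. Since $\dim\Z=1<c$, Proposition~\ref{MakeMonic} applies to the element $x_{\delta_1}(x_1)\cdots x_{\delta_m}(x_m)$ over $\Z[x_1,\ldots,x_m]$. This element is trivial at the origin, and $U_2$ fixes $e_1$, so the resulting path starts at $e_1$.

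Now substitute $x_i=\xi_i$. Monic polynomials remain monic, so we obtain $b(t)\in G(R[t])e_1$ such that $I(b)$ contains a monic polynomial, $b(0)=e_1$, and $b(1)\in U_2(R)ge_1$. Proposition~\ref{Eliminate}, applied over $R$, gives
$$
ge_1\in U_2(R)\cM(R)^kU_2(R)e_1=\cM(R)^ke_1,
$$
where $k$ does not depend on $m$. By Lemma~\ref{CM} we have $g\in\cM(R)^kU_1(R)G(\Delta,R)$, as required.

For (a), let $g\in G(A)$. Propositions~\ref{MakeMonic} and~\ref{Eliminate} show that $ge_1\in E(\Phi,A)G(C)e_1$, and $G(C)e_1=E(\Phi,C)e_1$ by Proposition~\ref{LowDim}. Hence $g\in E(\Phi,A)G(\Delta,A)$ by Lemma~\ref{CM}. It remains to apply (b) to the ring $A$, whose dimension is $n+D$.
\end{proof}

\section{Rings of small dimension}\label{LowSection}

Here we prove Proposition~\ref{LowDim}. Let $g\in G(C)$ and $b=ge_1$. By Lemma~\ref{position}, at the cost of $|\Sigma_2|$ root elements we may assume that $\hgt I(b)\ge c>\dim C$, that is, $I(b)=C$. Adding multiples of $b_1,\ldots,b_c$ to $b_{c+1}$, we get $b_{c+1}=1$ by $c$ transvections. One more transvection gives $b_1=1$. By Lemma~\ref{CM}, the element we have arrived at lies in $U_1^-(C)U_1(C)G(\Delta,C)$. \qed

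\section{Obtaining a monic path}\label{MonicSection}

Here we prove Proposition~\ref{MakeMonic}. By Lemma~\ref{position} there is $u\in U_2(A)$ with $\hgt I(uge_1)\ge c>\dim C$. By Lemma~\ref{height} this ideal contains a lexicographically monic polynomial $f$. Choose an integer $q\ge2$ greater than the total degree of $f$, and define a homomorphism of $C$-algebras
$$
\theta\colon A\to A[t],\qquad \theta(x_i)=t^{q^{n+1-i}}-t+tx_i.
$$
The image of a monomial $x_1^{a_1}\cdots x_n^{a_n}$ is monic in $t$ of degree $\sum_i a_iq^{n+1-i}$. For monomials with all $a_i<q$ these degrees are ordered in the same way as the monomials. Hence $\theta(f)$ is monic in $t$.

Put $b=\theta(ug)e_1$, so that $\theta(f)\in I(b)$. The polynomial $\theta(x_i)$ equals $x_i$ at $t=1$ and vanishes at $t=0$, so $b(1)$ and $b(0)$ are as claimed. \qed

\section{Eliminating the parameter}\label{ElimSection}

Here we prove Proposition~\ref{Eliminate}. The first three lemmas deal with small shifts of $t$, and the other two produce enough such shifts.

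For $s\in R$, a row $a$ of length $c$ and a column $y$ of height $c$, consider Vaserstein's matrix \cite{VasBounded}
$$
\mu(a,s,y)=1_{c+1}+\begin{pmatrix} sy\\ -ay\end{pmatrix}\begin{pmatrix} a& s\end{pmatrix}.
$$
The next lemma is \cite[Lemma~2.2]{VasBounded} with a slightly smaller count.

\begin{lem}\label{mu}
The matrix $\mu(a,s,y)$ is a product of $6c+4$ elementary transvections.
\end{lem}

\begin{proof}
Let $\nu$ be a column and $\rho$ a row, both of size $c+1$, such that $\rho\nu=0$ and $\nu_j=0$ for some $j$. Put $P=\nu e_j^{T}$ and $Q=e_j(\rho-\rho_je_j^{T})$. Then $P^2=Q^2=QP=0$, and therefore
$$
1+\nu\rho=(1+\rho_jP)(1+PQ)=\bigl(1+(1+\rho_j)P\bigr)(1+Q)(1-P)(1-Q).
$$
If $\nu$ has at most $i$ nonzero entries, this is a product of $2i+2c$ transvections.

Write $y=y'+y''$, where $y'$ is supported in the first position and $y''$ in the others. Then $\mu(a,s,y)=\mu(a,s,y')\mu(a,s,y'')$. The preceding formula applies to the first factor with $j=2$, $i=2$, and to the second with $j=1$, $i=c$.
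\end{proof}

\begin{lem}\label{radical}
Let $J$ be an ideal of a ring $R$, and let $b,b'\in G(R)e_1$ be congruent modulo $J$. Suppose that $b_i=b_i'$ for $i\le c$ and that $I(b)=R$. Then $b'=vb$ for some $v\in U_2^-(R)$ with $v\equiv1\pmod J$.
\end{lem}

\begin{proof}
The difference $b'_{c+1}-b_{c+1}$ is a combination of $b_1,\ldots,b_c$ with coefficients in $J$, and the corresponding transvections belong to $U_2^-$. So we may assume that $b_{c+1}=b'_{c+1}$. Since $I(b)=R$, some $\sigma\in\SL_{c+1}(R)$ takes the column $(b_1,\ldots,b_{c+1})$ to $(1,0,\ldots,0)$. By Lemma~\ref{CM} we have $\sigma b=ue_1$ and $\sigma b'=u'e_1$, where $u,u'\in U^-(R)$ are congruent modulo $J$.

Write $u=u_3u_0$ with $u_3\in U_3^-$ and $u_0\in U^-\cap\SL_{c+1}$. The vector $u_0e_1$ lies in the span of $e_1,\ldots,e_{c+1}$ and has the same first $c+1$ coordinates as $\sigma b$. So it equals $e_1$, and $\sigma b=u_3e_1$. In the same way $\sigma b'=u_3'e_1$, and $u_3'\equiv u_3\pmod J$. As $\SL_{c+1}$ normalises $U_3^-\le U_2^-$, we can take $v=\sigma^{-1}u_3'u_3^{-1}\sigma$.
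\end{proof}

\begin{lem}\label{shift}
Let $b(t)\in G(R[t])e_1$ and $s\in R\cap I(b)$. Put $S=R[t,z]$. Then for some $m$
$$
b(t+s^mz)\in U_2^-(S)\,E(\Phi,S)^{\le 6c+4}\,b(t).
$$
\end{lem}

\begin{proof}
Let $b^0$ be the column $(b_1,\ldots,b_c)$, and choose a row $p$ over $R[t]$ with $pb^0=s$. Write $b^0(t+s^2z)=b^0(t)+s^2y$, where the entries of $y$ lie in $zS$. Put $a=(1-b_{c+1}(t))p$ and
$$
b'=\mu(a,s,y)b(t),\qquad b''=b(t+s^2z).
$$
Since $ab^0+sb_{c+1}=s$, the first $c$ coordinates of $b'$ form the column $b^0+s^2y$, and so they agree with those of $b''$. Moreover, $b'\equiv b''\pmod z$ and $s\in I(b'')$. By Lemma~\ref{radical}, over $S[s^{-1}]$ we have $b''=vb'$, where $v\in U_2^-$ has parameters divisible by $z$.

Replace $z$ by $s^iz$ throughout. For large $i$ the element $v$ then lifts to an element $\tilde v\in U_2^-(S)$ with parameters in $zS$. The coordinates of $b''-\tilde vb'$ lie in $zS$ and are annihilated by some power $s^j$. So they vanish after the further substitution of $s^jz$ for $z$. Together with Lemma~\ref{mu}, this proves the claim for $m=2+i+j$.
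\end{proof}

Call a polynomial {\it unitary} if its leading coefficient is $\pm1$.

\begin{lem}\label{unitary}
Let $b\in V(R[t])$ and $\alpha\in\Phi$. Let $\lambda$ be an extremal weight such that $\langle\lambda,\alpha^\vee\rangle\le0$ and $b_\lambda$ is unitary. Then for every monic $\xi$ of sufficiently large degree, the coordinates of $x_\alpha(\xi)b$ at $\lambda$ and at $s_\alpha\lambda$ are unitary.
\end{lem}

\begin{proof}
Let $i=-\langle\lambda,\alpha^\vee\rangle$. Since $\lambda$ is extremal, the $\alpha$-string of weights through it runs from $\lambda$ to $s_\alpha\lambda=\lambda+i\alpha$. So the coordinate at $\lambda$ does not change. The new coordinate at $s_\alpha\lambda$ is $\pm\xi^ib_\lambda$ plus a combination of lower powers of $\xi$ with coefficients that depend only on $b$.
\end{proof}

Let $\lambda_-$ be the lowest weight of $V$.

\begin{lem}\label{drop}
Let $R$ be Noetherian of finite dimension, and let $J$ be an ideal of $R$. Suppose that $b\in G(R[t])e_1$ and that $b_{\lambda_-}$ is unitary. Then there is $u\in U_2(R[t])$ such that the ideal $J'=J+(R\cap I(ub))$ either equals $R$ or satisfies
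$$
\dim R/J'\le\dim R/J-(c-1).
$$
\end{lem}

\begin{proof}
We may assume that $J\ne R$. Let $b=ge_1$. Perform $|\Phi^+|$ generic passes with the image of $g$ over $(R/J)[t]$, and lift them to $R[t]$. By Lemma~\ref{generic}, we can take each parameter in turn to be a monic polynomial over $R$ whose degree is so large that Lemma~\ref{unitary} applies to the current vector and all relevant $\lambda$. Let $u\in U(R[t])$ be the product of the elements used, and put $I=I(ub)$. By Lemma~\ref{position}, the image of $I$ in $(R/J)[t]$ has height at least $c$.

The coordinate at $\lambda_-$ never changes. Let $W_j$ be the set of $w$ for which the coordinate at $w\lambda_-$ is unitary after $j$ steps of the last pass. If $\ell(s_jw)>\ell(w)$, then $\langle w\lambda_-,\gamma_j^\vee\rangle\le0$. So Lemmas~\ref{unitary} and~\ref{sweep} give $W_r=W$. In particular $(ub)_1$ is unitary, and hence $R[t]/I$ is integral over $R/(R\cap I)$.

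Let $\p\supseteq J'$ be a prime of $R$. By integrality, some prime $P\supseteq I$ of $R[t]$ lies over $\p$. Then
$$
c\le\hgt(P/J[t])\le\hgt(\p/J)+1,
$$
so $\dim R/\p\le\dim R/J-(c-1)$. Finally, \eqref{UtoU2} allows us to replace $u$ by an element of $U_2(R[t])$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Eliminate}]
We proceed in three steps.

\smallskip
{\bf Step 1.} Make $b_{\lambda_-}$ unitary without changing $b(0)$ and $b(1)$.
\smallskip

Let $f\in I(b)$ be monic. Using transvections with parameters divisible by $t(t-1)$, add $t^j(t-1)f$ to $b_{c+1}$. For large $j$ this makes $b_{c+1}$ monic. Now suppose that $b_\lambda$ is unitary for an extremal weight $\lambda\ne\lambda_-$. Choose $\alpha\in\Pi$ with $\langle\lambda,\alpha^\vee\rangle>0$. By Lemma~\ref{unitary}, the element $x_{-\alpha}(t^j(t-1))$ with $j$ large produces a unitary coordinate at the lower weight $s_\alpha\lambda$. Repeating this, we reach $\lambda_-$. All the elements used are trivial at $t=0$ and at $t=1$.

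\smallskip
{\bf Step 2.} Find $u_i\in U_2(R[t])$ and $a_i\in R\cap I(u_ib)$, $1\le i\le k$, with $a_1+\ldots+a_k=1$.
\smallskip

Apply Lemma~\ref{drop} $k$ times to the same vector $b$, starting from $J_0=0$ and putting $J_i=J_{i-1}+(R\cap I(u_ib))$. Since $k(c-1)>d$, we get $J_k=R$.

\smallskip
{\bf Step 3.} Go from $t=0$ to $t=1$ by $k$ shifts.
\smallskip

Let $m_i$ be the exponent that Lemma~\ref{shift} gives for $u_ib$ and $a_i$. Choose $z_i\in R$ with $\sum_i a_i^{m_i}z_i=1$, and put $\tau_i=\sum_{j\le i}a_j^{m_j}z_j$, so that $\tau_0=0$ and $\tau_k=1$. Substituting $t=\tau_{i-1}$ and $z=z_i$ in Lemma~\ref{shift}, we obtain
$$
u_i(\tau_i)b(\tau_i)\in U_2^-(R)\,E(\Phi,R)^{\le6c+4}\,u_i(\tau_{i-1})b(\tau_{i-1}).
$$
Hence $b(\tau_i)\in\cM(R)U_2(R)b(\tau_{i-1})$ for $i=1,\ldots,k$. Since $U_2(R)\cM(R)=\cM(R)$, the proposition follows.
\end{proof}

This completes the proof of Theorems~\ref{uniform} and~\ref{main}.

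\section{The lower bound}\label{LowerSection}

Here we prove Theorem~\ref{lower}, for an arbitrary tail, in the form
\begin{equation}\label{lowerbound}
N\ge n-3|\Sigma_1|-1.
\end{equation}
The words in root elements that fix $e_1$ serve as a model for the loop space of the orbit of $e_1$. We show that the homology of this model has no long gaps, whereas a short reduction would create one.

Let $\kappa$ be the quotient of $C$ by a maximal ideal, and let $K$ be an algebraic closure of $\kappa$. All schemes in this section are separated and of finite type over $K$. The orbit $X=Ge_1$ is the affine cone over a projective homogeneous variety of dimension $|\Sigma_1|$, with the vertex removed. It is smooth and irreducible of dimension $\delta=|\Sigma_1|+1$.

\subsection*{\'Etale homology}
Fix a finite prime field $\F$ whose order is invertible in $K$, and ignore Tate twists. Let $H_j(Y)$ be the dual of the \'etale cohomology group $H^j(Y,\F)$. We use the standard formalism of \cite{SGA4}. By Artin's theorem, $H_j(Y)=0$ if $Y$ is affine and $j>\dim Y$.

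For $f\colon Y\to X$ let $\cH_j(Y)$ be the cohomology sheaf of $Rf_!Rf^!\F$ in degree $-j$. It is covariant in the $X$-scheme $Y$ and compatible with restriction to open subsets $O\sub X$. For $Y=O\times F$, its restriction to $O$ is the constant sheaf $H_j(F)$. Morphisms that are $\Aff^1$-homotopic induce the same map on $H_j$, and morphisms that are $\Aff^1$-homotopic over $X$ induce the same map on $\cH_j$. Since $X$ is smooth, duality gives $H_c^{2\delta-i}(X,\F)=H_i(X)$ and a spectral sequence
\begin{equation}\label{Leray}
E^2_{i,j}=H_c^{2\delta-i}(X,\cH_j(Y))\Longrightarrow H_{i+j}(Y),
\end{equation}
natural in $Y$.

The next lemma is a form of Deligne's weak Lefschetz theorem, cf.\ \cite{Beilinson}, \cite{Katz}. We recall the argument.

\begin{lem}\label{Lefschetz}
Let $Z\sub\Aff^m$ be a closed subscheme that is locally given by $\delta$ equations. Then for a general affine hyperplane $L$, the map $H_j(Z\cap L)\to H_j(Z)$ is surjective for $j\le m-1-\delta$.
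\end{lem}

\begin{proof}
Restriction to the zero locus of one function takes ${}^pD^{\ge0}$ to ${}^pD^{\ge-1}$, see \cite[\S4.1]{BBD}. So $\cK=\F_Z[m-\delta]$ lies in ${}^pD^{\ge0}(\Aff^m)$, and its derived direct image $\overline\cK$ on $\PP^m$ lies in ${}^pD^{\ge0}(\PP^m)$. Apply the generic base change theorem \cite[Th.\ finitude, 1.9]{SGA45} to the universal hyperplane, which is smooth over $\PP^m$. It shows that for general $L$, with closure $\overline L$, the restriction $\overline\cK|_{\overline L}$ is the derived direct image of $\cK|_L$. Hence there is an exact sequence
$$
H^i_c(\PP^m\sm\overline L,\overline\cK)\to H^i(\Aff^m,\cK)\to H^i(L,\cK).
$$
Since $\PP^m\sm\overline L$ is affine, the first group vanishes for $i<0$, again by \cite[\S4.1]{BBD}. Put $j=i+m-\delta$ and dualise.
\end{proof}

\subsection*{Spaces of words}
Fix an infinite sequence of roots $\eta_1,\eta_2,\ldots$ in which every root occurs infinitely often. We identify a point $z\in\Aff^m$ with the formal word $x_{\eta_m}(z_m)\cdots x_{\eta_1}(z_1)$, and put
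$$
\ph_m\colon\Aff^m\to X,\quad z\mapsto ze_1,\qquad F_m=\ph_m^{-1}(e_1).
$$
Adding zero coordinates gives inclusions $\Aff^m\sub\Aff^{m'}$ over $X$. Let
$$
\Lambda_j=\varinjlim_m H_j(F_m),\qquad \cH_j=\varinjlim_m\cH_j(\Aff^m).
$$

If $\omega$ is any word in root elements and $z\in\Aff^m$, we regard the concatenation $\omega z$ as a point of some $\Aff^{m'}$: the letters of $\omega$ are placed in suitable positions beyond the $m$-th, and the other positions are filled with zeros. The positions are kept fixed when the parameters of $\omega$ vary. We write $\omega^{-1}$ for the formal inverse of $\omega$, and $\omega_t$ for the word obtained by multiplying all its parameters by $t$.

\begin{lem}\label{constant}
The sheaf $\cH_j$ is isomorphic to the constant sheaf $\Lambda_j$.
\end{lem}

\begin{proof}
The variety $X$ is covered by open sets $O$ that carry a word $\omega(v)$, with parameters regular in $v\in O$, such that $\omega(v)e_1=v$. Indeed, on the set $v_1\ne0$ Lemma~\ref{CM} gives $v=u(v)h_{\beta_1}(v_1)e_1$, where the torus element $h_{\beta_1}(v_1)$ is a product of six root elements; and the translates of this set by $E(\Phi,K)=G(K)$ cover $X$.

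For such an $O$ put $P_m=\ph_m^{-1}(O)$. For each $m$ and a suitable $m'>m$ we have morphisms over $O$
\begin{align*}
P_m&\to O\times F_{m'}, & z&\mapsto(v,\omega(v)^{-1}z),\quad\text{where } v=ze_1,\\
O\times F_m&\to P_{m'}, & (v,z)&\mapsto\omega(v)z.
\end{align*}
Using them alternately, we build a sequence $P_{m_0}\to O\times F_{m_1}\to P_{m_2}\to\ldots$. The composite of two consecutive arrows is homotopic over $O$ to the inclusion, by means of $\omega_t(v)\omega_t(v)^{-1}z$ or $(v,\omega_t(v)^{-1}\omega_t(v)z)$. Passing to the limit, we see that $\cH_j|_O$ is the constant sheaf $\Lambda_j$. Since $X$ is irreducible, a sheaf that is locally constant in the Zariski topology is constant.
\end{proof}

\begin{lem}\label{nogaps}
For every $N\ge0$ there is $j$ with $N<j\le N+2\delta-2$ and $\Lambda_j\ne0$.
\end{lem}

\begin{proof}
Cohomology with compact support commutes with filtered colimits of sheaves. So \eqref{Leray} for $Y=\Aff^m$ and Lemma~\ref{constant} give, in the limit, a spectral sequence with $E^2_{i,j}=H_i(X)\otimes\Lambda_j$ whose abutment vanishes in positive degrees.

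Both $X$ and the cone $X\cup\{0\}$ are connected and not proper, so $H^0_c$ vanishes for both. Hence $H^0(\{0\},\F)$ embeds in $H^1_c(X,\F)$. Thus $H_{2\delta-1}(X)\ne0$, and $H_i(X)=0$ for $i\ge2\delta$.

Suppose that the lemma fails. Since $\Lambda_0\ne0$, there is a largest $j_0\le N$ with $\Lambda_{j_0}\ne0$. The group $E^2_{2\delta-1,j_0}$ is nonzero and receives no differentials. The differentials leaving it go to the positions $(2\delta-1-i,\,j_0+i-1)$ with $2\le i\le2\delta-1$, and the groups there vanish by assumption. So it survives in positive total degree, which is a contradiction.
\end{proof}

\begin{lem}\label{gap}
Under the hypothesis of Theorem~\ref{lower}, $\Lambda_j=0$ for $N<j\le n-1-\delta$.
\end{lem}

\begin{proof}
Fix such a $j$ and any $m\ge n-1$. Repeated use of Lemma~\ref{Lefschetz} gives an affine subspace $L\sub\Aff^m$ of dimension $n-1$ such that $H_j(F_m\cap L)\to H_j(F_m)$ is surjective. The separable closure of $\kappa$ is infinite, so the hyperplanes can be chosen over it. Then $L$ is defined over a simple finite extension $\kappa[\zeta]$.

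Parametrise $L$ by affine-linear forms in $x_1,\ldots,x_{n-1}$ over $\kappa[\zeta]$, and lift these forms along the surjection
$$
A\to\kappa[\zeta][x_1,\ldots,x_{n-1}],\qquad x_n\mapsto\zeta.
$$
The word with the lifted parameters is an element of $E(\Phi,A)$. Apply the hypothesis to it and specialise back. We obtain a word $\psi(y)$ of length $N$, with fixed roots and parameters $y\in\Aff^N$, and a morphism $f\colon L\to\Aff^N$, such that the word $\omega(z)=\psi(f(z))$ satisfies
$$
\omega(z)e_1=ze_1\qquad\text{for } z\in L.
$$
In particular, $f$ maps $F_m\cap L$ to $F'=\{y\in\Aff^N\colon\psi(y)e_1=e_1\}$.

Fix $o\in L$ and put $z(t)=o+t(z-o)$. For $z\in F_m\cap L$, both words
$$
\omega_t(z)\,\omega_t(z)^{-1}\,z\qquad\text{and}\qquad\omega(z)\,\omega(z(t))^{-1}\,z(t)
$$
fix $e_1$. So they define homotopies $(F_m\cap L)\times\Aff^1\to F_{m'}$ for a suitable $m'$, and these agree at $t=1$. At $t=0$ the first one is the inclusion. The second one becomes $z\mapsto\psi(f(z))\,\omega(o)^{-1}o$, which factors through $F'$.

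The scheme $F'$ is affine of dimension at most $N$, so $H_j(F')=0$. Hence $H_j(F_m\cap L)\to H_j(F_{m'})$ is zero, and therefore so is $H_j(F_m)\to H_j(F_{m'})$.
\end{proof}

Lemmas~\ref{nogaps} and~\ref{gap} together give $N+2\delta-2\ge n-\delta$. This is \eqref{lowerbound}, and Theorem~\ref{lower} is proved.

\section{Sharpness of the condition on the dimension}\label{SharpSection}

Here we prove Theorem~\ref{sharp}. Let $\Phi=E_l$ and $c=l-2$, and regard $G$ and $H=G(\Delta,-)$ as varieties over the given field $K$. Their Chow rings do not depend on $K$. Modulo a prime $p$ they were computed by Kac \cite{Kac}, see also \cite{KN}. We need the following cases, where $y_i$ has codimension $i$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$\Delta\le\Phi$ & $c$ & $p$ & $\CH^*(G)/p$ & $\CH^*(H)/p$\\
\hline
$D_5\le E_6$ & 4 & 3 & $\F_3[y_4]/(y_4^3)$ & $\F_3$\\
$E_6\le E_7$ & 5 & 2 & $\F_2[y_3,y_5,y_9]/(y_3^2,y_5^2,y_9^2)$ & $\F_2[y_3]/(y_3^2)$\\
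$E_7\le E_8$ & 6 & 5 & $\F_5[y_6]/(y_6^5)$ & $\F_5$
\end{tabular}
\end{center}

In each case $y_c$ is a nonzero element of $\CH^c(G)/p$, whereas $\CH^c(H)/p=0$. So $y_c$ obstructs the reduction of the tautological element of $G(K[G])$. We shall lower the dimension of the ring $K[G]$ to $c$ while keeping this obstruction.

\begin{lem}\label{chow}
Let $R$ be a smooth $K$-algebra that is a domain, and let $a_0,\ldots,a_c\in R$ generate an ideal of height at least $c+1$. Put $f=a_0t_0+\ldots+a_ct_c$ and $R'=R[t_0,\ldots,t_c][f^{-1}]$. Then $\CH^c(\Spec R)\to\CH^c(\Spec R')$ is an isomorphism.
\end{lem}

\begin{proof}
Let $Y\sub\Spec R$ be the complement of the common zeros of the $a_i$. By the assumption on the height, $\CH^c(\Spec R)=\CH^c(Y)$. Further, $\CH^c(Y)=\CH^c(Y\times\mathbb{G}_m)$. The projection and the function $f$ define a morphism $\Spec R'\to Y\times\mathbb{G}_m$, which is a torsor under a vector bundle of rank $c$. By homotopy invariance it induces an isomorphism of Chow groups.
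\end{proof}

Put $R_0=K[G]$. Call a tuple $a=(a_0,\ldots,a_c)$ of polynomials over $R_0$ {\it admissible} if it generates an ideal of height at least $c+1$ in a polynomial ring over $R_0$ in finitely many variables. Adding variables does not affect this condition. Define $R_{j+1}$ by adjoining to $R_j$ new variables $t_{a,0},\ldots,t_{a,c}$ for every admissible tuple $a$ in $R_j$ that has not been used before. Put
$$
R_\infty=\bigcup_jR_j,\qquad f_a=\sum_i a_it_{a,i},\qquad C=R_\infty[\,f_a^{-1}\colon a\text{ admissible}\,].
$$

\begin{lem}\label{noeth}
The ring $C$ is a regular Noetherian domain of dimension at most $c$.
\end{lem}

\begin{proof}
Let $P$ be a prime of $R_\infty$ that contains no $f_a$. For a finite set $T$ of variables put $P_T=P\cap R_0[T]$. We have $\hgt P_T\le c$, for otherwise $P_T$ would contain an admissible tuple $a$, and then $f_a\in P$. A finite chain of primes remains strict in some $R_0[T]$, so $\dim C\le c$.

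Choose $T$ with $\hgt P_T$ maximal. For every finite $T'\supseteq T$, the prime $P_TR_0[T']$ has the same height as $P_T$ and is contained in $P_{T'}$, so it equals $P_{T'}$. Thus $P=P_TR_\infty$ is finitely generated, and $C$ is Noetherian by Cohen's theorem. Since $R_0[T]$ is regular, the maximal ideal of the local ring of $C$ at $P$ is generated by $\hgt P_T\le\hgt P$ elements. So $C$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Call a finite set $\cT$ of admissible tuples {\it closed} if every variable that occurs in a member of $\cT$ has the form $t_{a,i}$ with $a\in\cT$. Every finite set of admissible tuples lies in a closed one. Hence $C$ is the directed union of the rings
$$
C_\cT=R_0[\,t_{a,i},\,f_a^{-1}\colon a\in\cT,\ 0\le i\le c\,],\qquad\cT\text{ closed}.
$$
Adding the tuples of $\cT$ in the order of their appearance in the construction, we obtain $C_\cT$ from $R_0$ by finitely many extensions as in Lemma~\ref{chow}. So the tautological element $g\in G(C_\cT)$, viewed as a morphism $\Spec C_\cT\to G$, satisfies $g^*y_c\ne0$ in $\CH^c(\Spec C_\cT)/p$.

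Suppose that $g=\omega h$ with $\omega\in E(\Phi,C)$ and $h\in G(\Delta,C)$. This factorisation is defined over some $C_\cT$. Multiplying the parameters of $\omega$ by $t$, we get an $\Aff^1$-homotopy between the morphisms $h$ and $g$ from $\Spec C_\cT$ to $G$. Since $h$ factors through $H$, we have $g^*y_c=h^*y_c=0$, which is a contradiction.

Thus $g\notin E(\Phi,C)G(\Delta,C)$. By Proposition~\ref{LowDim} and Lemma~\ref{noeth}, it follows that $\dim C=c$. Finally, $g$ cannot be reduced over $C[x_1,\ldots,x_n]$ either, as one sees by setting all the $x_i$ equal to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, {\it Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA~4), Tome~3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem{Beilinson} A.~Beilinson, On the derived category of perverse sheaves, Lecture Notes in Math. 1289, Springer, 1987, 27--41.

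\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, Faisceaux pervers, {\it Ast\'erisque} 100 (1982).

\bibitem{Claborn} L.~Claborn, Every abelian group is a class group, {\it Pacific J. Math.} 18 (1966), 219--222.

\bibitem{CF} L.~Claborn, R.~Fossum, Generalizations of the notion of class group, {\it Illinois J. Math.} 12 (1968), 228--253.

\bibitem{SGA45} P.~Deligne, {\it Cohomologie \'etale} (SGA~$4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem{GvozK1} P.~Gvozdevsky, Improved $K_1$-stability for the embedding $D_5$ into $E_6$, arXiv:1912.09325.

\bibitem{GvozOrt} P.~Gvozdevsky, Bounded reduction of orthogonal matrices over polynomial rings, arXiv:2106.12697.

\bibitem{GvozE} P.~Gvozdevsky, Bounded reduction for Chevalley groups of types $E_6$ and $E_7$, arXiv:2305.17012.

\bibitem{HKSD} G.~Huang, F.~Kutzschebauch, Tran Nam Son, Truong Huu Dung, Parametric decompositions into products of involutions, arXiv:2609.26808.

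\bibitem{Kac} V.~G.~Kac, Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups, {\it Invent. Math.} 80 (1985), 69--79.

\bibitem{KN} S.~Kaji, M.~Nakagawa, The Chow rings of the algebraic groups $E_6$, $E_7$, and $E_8$, arXiv:0709.3702.

\bibitem{vdK} W.~van der Kallen, $\SL_3(\mathbb{C}[X])$ does not have bounded word length, Lecture Notes in Math. 966, Springer, 1982, 357--361.

\bibitem{Katz} N.~M.~Katz, Affine cohomological transforms, perversity, and monodromy, {\it J. Amer. Math. Soc.} 6 (1993), 149--222.

\bibitem{Kleiman} S.~L.~Kleiman, The transversality of a general translate, {\it Compositio Math.} 28 (1974), 287--297.

\bibitem{Matsumoto} H.~Matsumoto, Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 2 (1969), 1--62.

\bibitem{Phillips} N.~C.~Phillips, How many exponentials?, {\it Amer. J. Math.} 116 (1994), 1513--1543.

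\bibitem{Plotkin93} E.~B.~Plotkin, Surjective stabilization for $K_1$-functor for some exceptional Chevalley groups, {\it J. Soviet Math.} 64 (1993), 751--767.

\bibitem{PlotkinE7} E.~B.~Plotkin, On the stability of the $K_1$-functor for Chevalley groups of type $E_7$, {\it J. Algebra} 210 (1998), 67--85.

\bibitem{Serre} J.-P.~Serre, Homologie singuli\`ere des espaces fibr\'es. Applications, {\it Ann. of Math.} 54 (1951), 425--505.

\bibitem{Stein} M.~R.~Stein, Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups, {\it Japan. J. Math.} 4 (1978), 77--108.

\bibitem{Stepanov} A.~Stepanov, Structure of Chevalley groups over rings via universal localization, {\it J. Algebra} 450 (2016), 522--548.

\bibitem{Suslin} A.~A.~Suslin, On the structure of the special linear group over polynomial rings, {\it Math. USSR Izv.} 11 (1977), 221--238.

\bibitem{VasCont} L.~N.~Vaserstein, Reduction of a matrix depending on parameters to a diagonal form by addition operations, {\it Proc. Amer. Math. Soc.} 103 (1988), 741--746.

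\bibitem{VasBounded} L.~N.~Vaserstein, Bounded reduction of invertible matrices over polynomial rings by addition operations, preprint, 2006.

\bibitem{VS} L.~N.~Vaserstein, A.~A.~Suslin, Serre's problem on projective modules over polynomial rings, and algebraic $K$-theory, {\it Math. USSR Izv.} 10 (1976), 937--1001.

\end{thebibliography}

\end{document}
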